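# An Exact Friedrich–Wintgen Bound State in the Floquet Continuum via Lorentzian Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Feshbach resonances coupled by a periodic drive can interfere to form a molecule above the dissociation threshold. Such a Friedrich–Wintgen state was recently observed in ⁶Li. It keeps a residual width, because the drive opens an infinite ladder of Floquet continua and the interference closes only one. Here we close all of them with a single control field. For two molecular levels sharing a radial wavefunction and a magnetic moment, we prove that a train of Lorentzian pulses of area 2π produces a bound state in the continuum (BIC) of exactly zero width. This holds for every pulse width and every strength of the coupling to the continuum, without rotating-wave or Markov approximations. No drive with finitely many harmonics achieves it. The exact BIC persists, with a slightly changed waveform, when the moments and wavefunctions are made slightly unequal. For ⁶Li, the model fixes the amplitude and phase of every harmonic without fit parameters.

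---

A state above a dissociation threshold can stay bound if its decay amplitudes cancel [1,2]. Friedrich and Wintgen showed that one tuning parameter suffices when two resonances decay into a single continuum [3]. Guthmann *et al.* realized this mechanism in ⁶Li by coupling two Feshbach resonances with a sinusoidal magnetic field [4]. They report a minimal width of 2.7 mG, against 17.0 mG without the drive. They attribute the remainder to higher Floquet continua and ask whether additional colors can reduce it. BIC signatures have since been reported in modulated cesium as well [5].

The difficulty is that each absorbed drive quantum leads to another open channel, so an exact BIC must satisfy infinitely many conditions. A second color suppresses the dominant loss [6–8], but does not close the whole ladder. Floquet BICs in lattices [9] avoid the problem, since a bounded band admits only finitely many open sidebands.

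The closest exact result is due to Costin, Costin, Lebowitz and Rokhlenko [10]. They proved that a modulated one-dimensional delta well ionizes under any finite sum of harmonics, but need not ionize when the harmonics form a geometric series. Their surviving state has no Fourier component above threshold and involves no second resonance. A geometric series of harmonics is a train of Lorentzian pulses. In electron transport, such pulses are known to generate one-sided sideband spectra when their area is quantized [11]. We use both ideas.

Here we show that quantized Lorentzian pulses reduce the infinitely many Friedrich–Wintgen conditions to one, and we prove that this condition can always be met. The resulting molecule occupies every sideband above threshold and decays through none. The results are theoretical and concern the models defined below.

## I. Two-Level Model with All Floquet Continua

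The two ⁶Li resonances of Ref. [4] derive from nuclear-spin components of the same singlet vibrational level [12]. We therefore consider two closed-channel levels with a common radial wavefunction and a common magnetic moment $\delta\mu$ relative to the open channel. Their couplings to the continuum are proportional, so a rotation gives one bright amplitude $u$ and one dark amplitude $d$. With $\hbar=1$,

$$
\begin{aligned}
i\dot u&=[E_u+b(t)]\,u+\Delta d+\int_0^\infty f(\epsilon)a(\epsilon)\,d\epsilon,\\
i\dot d&=[E_d+b(t)]\,d+\Delta u,\\
i\dot a(\epsilon)&=\epsilon\,a(\epsilon)+f(\epsilon)u .
\end{aligned}\tag{1}
$$

Here $a(\epsilon)$ is the open-channel amplitude at kinetic energy $\epsilon$, $\Delta\neq0$ is real, and $b(t)=\delta\mu[B(t)-B_0]$ is the drive. The static field $B_0$ shifts $E_u$ and $E_d$ together, leaving $D=E_u-E_d$ fixed. The coupling $f\not\equiv0$ is any real, continuous, square-integrable function. Below threshold, the self-energy

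$$
\sigma(E)=\int_0^\infty\frac{f(\epsilon)^2}{E-\epsilon}\,d\epsilon
$$

is negative, strictly decreasing and concave.

For a drive of frequency $\omega=2\pi\nu$, we put $z=e^{i\omega t}$ and expand periodic functions as $X=\sum_nX_nz^{-n}$. A Floquet state is $e^{-iEt}$ times a periodic function. Its $n$th sideband has energy $E_n=E+n\omega$ and obeys

$$
(E_n-E_u)u_n=\Delta d_n+(b*u)_n+\int fa_n\,d\epsilon, \tag{2a}
$$

$$
(E_n-E_d)d_n=\Delta u_n+(b*d)_n, \tag{2b}
$$

$$
(E_n-\epsilon)\,a_n(\epsilon)=f(\epsilon)u_n, \tag{2c}
$$

where $(b*u)_n=\sum_mb_{n-m}u_m$.

For $E_n<0$, the integral in Eq. (2a) equals $\sigma_nu_n$ with $\sigma_n=\sigma(E_n)$. For $E_n>0$, the amplitude $a_n$ is normalizable only if

$$
f(E_n)\,u_n=0. \tag{3}
$$

Take $0<E<\omega$. The case $n=0$ of Eq. (3) is the usual Friedrich–Wintgen condition. Its failure for $n\ge1$ causes the losses that Ref. [4] describes by the phenomenological rates $\gamma'_{1,2}$.

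## II. Formation of the Exact BIC

### A. Drives with finitely many colors

**Theorem 1.** *Let $b$ be a nonconstant real trigonometric polynomial, and let $f$ have finitely many zeros. Then Eq. (1) has no normalizable Floquet state.*

No choice of amplitude, frequency and static field therefore makes the sinusoidally driven state exactly bound. The proofs of all three theorems are in the Methods.

### B. Lorentzian pulses

For $0<q<1$, consider

$$
b(t)=2\omega\sum_{k\ge1}q^k\cos k\omega t
=\frac{\omega(1-q^2)}{1-2q\cos\omega t+q^2}-\omega . \tag{4}
$$

This is a train of Lorentzians of area $2\pi$ on a baseline $-\omega$. Small $q$ gives a weak, nearly sinusoidal drive, and $q\to1$ gives sharp pulses. The accumulated phase factor is rational [11]:

$$
\beta(z)=\frac{1-qz}{1-q/z},\qquad i\dot\beta=b\beta . \tag{5}
$$

Writing $(u,d)=\beta\,(U,V)$ removes the drive from the closed channels. The dark equation then gives $V_n=\Delta U_n/(E_n-E_d)$. The bright equation, multiplied by $1-q/z$, becomes

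$$
\rho_nU_n-q\rho_{n+1}U_{n+1}=\sigma_nu_n-q\sigma_{n-1}u_{n-1},
\qquad
\rho_n=E_n-E_u-\frac{\Delta^2}{E_n-E_d}. \tag{6}
$$

The values of $\sigma_n$ above threshold will only multiply vanishing amplitudes.

The relation $u=\beta U$ is solved by $u=(1-qz)x$ and $U=(1-q/z)x$, that is,

$$
u_n=x_n-qx_{n+1},\qquad U_n=x_n-qx_{n-1}. \tag{7}
$$

Although the drive couples all sidebands to one another, Eq. (6) is now a nearest-neighbor chain:

$$
\begin{gathered}
(Jx)_n\equiv t_{n-1}x_{n-1}+J_{nn}x_n+t_nx_{n+1}=0,\\
t_n=q(\sigma_n-\rho_{n+1}),\qquad
J_{nn}=\rho_n-\sigma_n+q^2(\rho_{n+1}-\sigma_{n-1}).
\end{gathered}\tag{8}
$$

The closed sidebands $n\le-1$ are joined to all the open ones by the single link $t_{-1}$. This link vanishes when

$$
E-E_u-\frac{\Delta^2}{E-E_d}=\sigma(E-\omega). \tag{9}
$$

Equation (9) is the exact BIC condition. When it holds, any decaying solution of the half-chain $n\le-1$, extended by zero, satisfies Eq. (3) in every channel.

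The half-chain must have a solution at that same energy. Our main result is that tuning the frequency always achieves this. We label solutions by the energy $E_b=E-\omega<0$ of the sideband $n=-1$ and define

$$
S=\sqrt{[D+\sigma(E_b)]^2+4\Delta^2},\qquad
\xi=\tfrac12\,[S+D+\sigma(E_b)]. \tag{10}
$$

**Theorem 2.** *For every $0<q<1$ and $E_b<0$ there is a frequency $\omega\in(\xi,S)$ with the following property. If the static field is set so that $E_d=E_b+\omega-\xi$, then Eq. (1) with the drive (4) has a normalizable Floquet state of real quasienergy $E=E_b+\omega$. Moreover:*

*(i) For all $n\ge0$ we have $u_n=0$, $a_n=0$ and $d_n=q^nd_0$, where*

$$
(1-q^2)\frac{q\omega}{|\Delta|}<\left|\frac{d_0}{u_{-1}}\right|<\frac{q\omega}{|\Delta|}.
$$

*(ii) The frequency satisfies $0<S-\omega<q^2[\sigma(E_b-\omega)-\sigma(E_b)]$.*

*(iii) For $E_b$ close enough to threshold, $E>0$. As $E_b$ varies at fixed $q$, the quasienergy takes every positive value for which $E+D+\sigma(-E)<0$.*

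Part (i) shows that the state has weight above threshold, and it identifies the interference. For $n\ge0$, Eq. (2a) reads

$$
\Delta d_n+q^n\,\omega\sum_{m\le-1}q^{-m}u_m=0 . \tag{11}
$$

The first term is the decay path of the dark level through its $n$th sideband. The second is the dissociation of the molecule below threshold by the drive. For $n=0$, these are the two paths that cancel in Ref. [4]. With the waveform (4), both depend on $n$ through the same factor $q^n$, so one cancellation implies all the others.

### C. Unequal moments and wavefunctions

The closed form (4) relies on the common moment and radial wavefunction. The existence of an exact BIC does not. We deform the model with a real parameter $\lambda$ in three ways:

- The level matrix $H_c$ of $c=(u,d)$ changes by $\lambda H'$.
- The drive couples through the matrix $\mu=1+\lambda\mu'$.
- The levels couple to the continuum through $f(\epsilon)g(\epsilon)$, with $g=(1,0)+\lambda h(\epsilon)$.

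The matrices $H'$ and $\mu'$ are real and symmetric. The real vector $h$ is bounded and has a bounded continuous derivative, with $\epsilon h'(\epsilon)\to0$ at infinity. The principal-value self-energy

$$
\Sigma(E)=\mathcal P\!\!\int_0^\infty \frac{f^2\,gg^T}{E-\epsilon}\,d\epsilon
$$

is a polynomial in $\lambda$. We assume that its coefficients are $C^1$ for $E\ne0$, and that as $|E|\to\infty$ they stay bounded and their derivatives tend to zero.

**Theorem 3.** *Take any state constructed in Theorem 2 with $E>0$. For all sufficiently small $|\lambda|$, there are a nearby frequency, static field and real even waveform for which the deformed model has a normalizable Floquet state with $d_0\ne0$. If $f$ has no zeros above threshold, this solution is locally unique at fixed $E_b$ and $b_1/\omega$.*

At $\lambda=0$, uniqueness means that no nearby even waveform with the same $b_1/\omega$ can replace the Lorentzian train.

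### D. Parameters for ⁶Li

In laboratory units, Eq. (4) reads

$$
B(t)=B_0+B_{\rm rf}\sum_{k\ge1}q^{k-1}\cos(2\pi k\nu t),
\qquad q=\frac{\delta\mu\,B_{\rm rf}}{2h\nu}. \tag{12}
$$

We take $\delta\mu/h\approx2.8$ MHz/G, together with $B_{\rm rf}=8.5$ G and $\nu=55.8$ MHz from Ref. [4]. Then $q\approx0.21$. The second, third and fourth harmonics should have amplitudes of about **1.8 G, 0.39 G and 0.08 G**, all peaking when the fundamental raises the field most.

Up to corrections of order $\Delta^2$, the range in part (iii) extends from threshold to the binding energy of the bright molecule at the narrow resonance, about $h\times56$ MHz. It includes the energies probed in Ref. [4].

Equation (9) gives a further test. It states that $E-h\nu$ is an energy of the *undriven* molecule at the baseline field $B_0-h\nu/\delta\mu$, about 20 G below $B_0$. This relation does not involve the drive strength.

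An experiment will keep only $N$ harmonics. To leading order in $q$, the golden rule then gives the decay rate

$$
\Gamma_N\simeq2\pi\,\omega^2q^{2N+2}\,|M(E+N\omega)|^2, \tag{13}
$$

where $M$ is the bound–free matrix element of Eq. (20). Each added color multiplies the rate by $q^2\approx1/22$ and by a ratio of bound–free strengths. Unlike the theorems, Eq. (13) is a perturbative estimate.

## III. Interference Protection in All Floquet Channels

Decay into higher Floquet continua sets no lower limit on the width of a driven Friedrich–Wintgen state. In the model (1), one explicit waveform removes it entirely, and only one parameter must be tuned, as in the static mechanism.

Real ⁶Li also has higher hyperfine continua, weak dipolar couplings and three-body collisions, which we have not included. Theorem 3 gives no numerical bound on the allowed deformation. Coupled-channel calculations starting from Eq. (12) are therefore needed to determine the corrections to the waveform and the lifetime attainable in practice.

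## IV. Methods

### A. Proof of Theorem 1

We adapt the extreme-sideband argument of Ref. [10]. In a normalizable state, Eqs. (3) and (2c) give $u_n=0$ and $a_n=0$ for all large $n$. Since $b$ has finitely many harmonics, Eq. (2a) then gives $d_n=0$ for all large $n$.

If all $(u_n,d_n)$ vanish, so does the state. Otherwise, let $m$ be the largest index with $(u_m,d_m)\ne0$, and let $N\ge1$ be the degree of $b$. At $n=m+N$, Eqs. (2) reduce to $b_Nu_m=b_Nd_m=0$, a contradiction. ∎

### B. Proof of Theorem 2

*Cutting the chain.* Equation (10) implies

$$
0<\xi<S,\qquad \xi+\Delta^2/\xi=S,\qquad \xi-\Delta^2/\xi=D+\sigma(E_b).
$$

For any $\omega>\xi$, set $E_d=E_b+\omega-\xi$. Then $E_n-E_d=\xi+n\omega$ never vanishes. Also $\rho_0=\sigma_{-1}$, so $t_{-1}=0$. For $k\ge1$,

$$
\rho_{-k}-\rho_0=-k\omega+\frac{\Delta^2}{k\omega-\xi}+\frac{\Delta^2}{\xi}
=\frac{k\omega\,(S-k\omega)}{k\omega-\xi}. \tag{14}
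$$

This expression is strictly decreasing in $k\omega$.

*Tuning the frequency.* Let $x$ be real and supported on $n\le-1$, with $\sum|n|x_n^2<\infty$. The quadratic form of $J$ is $Q(x)=\sum\rho_nU_n^2-\sum\sigma_nu_n^2$. Since $|\beta|=1$ on the unit circle, $\sum U_n^2=\sum u_n^2$. Hence

$$
Q(x)=\sum_{n\le-1}\left[(\rho_n-\rho_0)U_n^2-(\sigma_n-\sigma_{-1})u_n^2\right]. \tag{15}
$$

Let $\Lambda(\omega)$ be the supremum of $Q$ subject to $\sum x_n^2=1$.

The $\sigma_n$ are bounded, and $\rho_n=n\omega+O(1)$. The triangle inequality gives

$$
\sum_{n\le-1}|n|U_n^2\ge(1-q)^2\sum_{n\le-1}|n|x_n^2 .
$$

Maximizing sequences thus have bounded $\sum|n|x_n^2$ and are precompact in $\ell^2$. The supremum is therefore attained, and a maximizer solves $Jx=\Lambda x$. These bounds are locally uniform in $(\omega,E_b)$, so $\Lambda$ is continuous in both variables.

For $n\le-2$, the difference $\sigma_n-\sigma_{-1}$ is positive and increases with $\omega$. Together with Eq. (14), this gives $\partial_\omega Q(x)<0$ for $x\ne0$. Thus $\Lambda$ is strictly decreasing.

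The trial vector $x_n=\delta_{n,-1}$ gives

$$
\Lambda\ge\rho_{-1}-\rho_0-q^2(\sigma_{-2}-\sigma_{-1}), \tag{16}
$$

so $\Lambda\to+\infty$ as $\omega\downarrow\xi$. At $\omega=S$, every term of Eq. (15) is nonpositive. All of them vanish only if $U_n=u_n=0$ for $n\le-2$, which forces $x=0$. Hence $\Lambda(S)<0$.

It follows that $\Lambda$ has exactly one zero $\omega\in(\xi,S)$, which depends continuously on $E_b$. We fix this frequency. Equation (14) gives $\rho_{-1}-\rho_0>S-\omega$, so Eq. (16) proves (ii).

*Positivity and decay.* With $\Lambda=0$ and $\rho_0=\sigma_{-1}$, Eq. (16) also gives $\rho_{-1}<\sigma_{-2}$. For $n\le-2$ we then have

$$
\rho_{n+1}\le\rho_{-1}<\sigma_{-2}\le\sigma_n ,
$$

so $t_n>0$. Replacing $x_n$ by $|x_n|$ cannot lower $Q$, and we may take $x\ge0$. By Eq. (8), a zero entry would force its neighbors to vanish. Thus $x_n>0$ for all $n\le-1$. We normalize $x_{-1}=1$.

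Now compare $x$ with $w_n=q^{-n}$. For $n\le-2$, Eqs. (6) and (7) give

$$
(Jw)_n=(1-q^2)q^{-n}(\rho_n-\rho_{n+1})<0 .
$$

The Wronskian $I_n=t_n(w_nx_{n+1}-x_nw_{n+1})$ obeys $I_n-I_{n-1}=-x_n(Jw)_n>0$ and tends to zero as $n\to-\infty$. Hence $I_n>0$, which means

$$
0<x_n<q\,x_{n+1}\qquad(n\le-2). \tag{17}
$$

*The state.* Extended by zero, $x$ solves every row of Eq. (8), because $t_{-1}=0$. Define $u$ and $U$ by Eq. (7), and set $V_n=\Delta U_n/(\xi+n\omega)$ and $d=\beta V$. Put $a_n=fu_n/(E_n-\epsilon)$ for $n\le-1$, and $a_n=0$ otherwise.

All sidebands decay exponentially in $|n|$, with $\|a_n\|\le\|f\|\,|u_n|/|E_b|$. Reversing the steps that led to Eq. (8) therefore gives a normalizable solution of Eq. (1).

The sum in Eq. (11) equals $(1-q^2)\sum_{k\ge1}q^kx_{-k}$. By Eq. (17), it lies strictly between $q(1-q^2)$ and $q$. This proves (i).

*Range of energies.* The function $E=E_b+\omega$ is continuous in $E_b$. It tends to $-\infty$ as $E_b\to-\infty$, since $\omega<S$ stays bounded.

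Let $F(\epsilon)=\epsilon+D+\sigma(-\epsilon)$, which is increasing for $\epsilon>0$. Part (ii) and $S>-D-\sigma(E_b)$ give $F(\omega-E_b)>0$. Suppose that $F(E')<0$, and choose $E''>E'$ with $F(E'')<0$. Then $\omega-E_b>E''$, so $E>E''+2E_b$. This exceeds $E'$ for $E_b$ near zero, and by continuity the value $E'$ is attained.

If $F$ is nowhere negative, then $D+\sigma(E_b)>0$, so $\omega>\xi>|\Delta|$. Again $E>0$ for $E_b$ near zero. This proves (iii). ∎

### C. Proof of Theorem 3

*Setup.* Fix $E_b$ and $q$, and write $E_n=E_b+(n+1)\omega$. We solve

$$
\begin{gathered}
[E_n-H_c-\Sigma(E_n)]\,c_n=\mu\,(b*c)_n\quad(n\in\mathbb Z),\\
g(E_n)\cdot c_n=0\quad(n\ge0),\qquad u_{-1}=1 .
\end{gathered}\tag{18}
$$

The unknowns are $\omega$, a real sequence $c$ in the space $\ell^1_1$ with norm $\sum(1+|n|)|c_n|$, and a real even sequence $b\in\ell^1$ with $b_1=q\omega$. The coefficient $b_0$ shifts the static field.

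We regard the first line as an equation in $\ell^1$, and the constraints as equations in $\ell^1_1$. The assumptions on $h$ and $\Sigma$ make both $C^1$ in the unknowns and in $\lambda$.

A solution defines a Floquet state with $a_n=f\,g\cdot c_n/(E_n-\epsilon)$. For $n\ge0$, the constraint gives $|a_n|\le|\lambda|\sup|h'|\,|f|\,|c_n|$, so the state is normalizable. Conversely, the constraints are necessary when $f(E_n)\ne0$.

By the implicit function theorem, it suffices to show that the linearization at $\lambda=0$ is invertible. There the constraints prescribe $\delta u_n$ for $n\ge-1$, so we may restrict to variations in which these entries vanish.

*The index is zero.* Equation (17) gives $u_n<0$ for $n\le-2$, while $\sum u_n=(1-q)\sum x_n>0$. Hence

$$
\sum_{n\le-2}|u_n|<u_{-1}=1. \tag{19}
$$

The embedding $\ell^1_1\subset\ell^1$ is compact. Modulo compact operators, the linearization is therefore block triangular, with these diagonal blocks:

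1. Multiplication of $\delta d_n$ by $n\omega$ in the dark rows, and of $\delta u_n$ by $n\omega$ in the bright rows $n\le-2$.
2. The map $(\delta b_k)_{k\ge2}\mapsto-\sum_{j\ge0}u_{-1-j}\,\delta b_{n+1+j}$ in the bright rows $n\ge1$.
3. A finite block from $(\delta b_0,\delta\omega)$ to the bright rows $n=-1,0$.

The first and third blocks have index zero. The second is invertible by Eq. (19) and a Neumann series. The linearization is thus Fredholm of index zero, and it remains to show that its kernel is trivial.

*A kernel vector has a rational waveform.* Write $u=zp$ and $d=zy$. By Eqs. (17) and (19), $p$ is holomorphic and has no zeros on the closed unit disk. The bright equation shows that $\chi=bp+\Delta y$ is holomorphic there too. Since

$$
b=\omega\left[\frac{qz}{1-qz}+\frac{q}{z-q}\right],
$$

the only singularity of $y$ in the disk is a simple pole at $q$, with nonzero residue. The dark equation is

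$$
(E_b-E_d-\omega z\partial_z-b)\,y=\Delta p .
$$

For a kernel vector, $\delta p$ and $\delta\chi$ are holomorphic in the disk and continuous on its closure. Substituting $\delta b=(\delta\chi-b\,\delta p-\Delta\,\delta y)/p$ into the linearized dark equation gives, on the unit circle,

$$
(\kappa-\omega z\partial_z)\,\delta y=R,
$$

where

$$
\kappa=E_b-E_d-b+\frac{\Delta y}{p},\qquad
R=\Delta\,\delta p+\delta\omega\,zy'+\frac{y\,(\delta\chi-b\,\delta p)}{p}.
$$

In the disk, $\kappa$ and $R$ are singular only at $q$. There $\kappa$ has a simple pole with residue $-2\omega q$, and $R$ has at most a double pole. At the origin, $b(0)=-\omega$, and the dark equation gives $\xi y(0)=\Delta p(0)$. Hence $\kappa(0)=\xi+\Delta^2/\xi=S$.

The equation

$$
\omega z\,m'/m=S-\kappa-\frac{2\omega z}{z-q}
$$

therefore defines a holomorphic function $m$ without zeros on the closed disk. For $W=(z-q)^2m\,\delta y$, we obtain

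$$
(S-\omega z\partial_z)W=(z-q)^2mR .
$$

The right side has no negative powers of $z$. Because $S+j\omega>0$ for $j\ge1$, neither does $W$.

Thus $\delta y$ and $\delta b$ extend to the disk with at most a double pole at $q$ and no other singularity. Since $\delta b$ is even, its principal part determines it up to a constant:

$$
\delta b=\delta b_0+(\delta\omega+\eta)\,\frac{b}{\omega}+\delta q\,\partial_qb
$$

for some real $\eta$ and $\delta q$. The coefficient $\eta$ measures a change in the pulse area.

*The kernel is trivial.* Put $Y=y/\beta$, which is holomorphic and nonzero at $z=q$. Let $\beta$ vary with $q$. The linearized dark equation becomes

$$
(E_b-E_d-\omega z\partial_z)\,\delta Y
=\delta\omega\,zY'+\left(\delta b_0+\eta\,\frac b\omega\right)Y+\Delta\,\delta(p/\beta).
$$

If $\eta\ne0$, the right side has a simple pole at $q$. As $\delta Y$ is meromorphic, the left side is either regular there or has a pole of order at least two. Hence $\eta=0$. The constraint $b_1=q\omega$ then gives $\delta q=0$.

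The variation thus changes only $\omega$ and the static field within the family (4). We may therefore linearize Eq. (8), with $\delta x=\delta u/(1-qz)$ supported on $n\le-2$.

Row $n=0$ gives $\delta\rho_0=0$, so $\delta b_0=\delta\omega$ and $\xi$ is unchanged. Pairing the other rows with $x$ gives $\delta\omega\,\partial_\omega Q(x)=0$. Hence $\delta\omega=\delta b_0=0$.

Finally, $J\delta x=0$ and $\delta x_{-1}=0$ imply $\delta x=0$, because $t_n>0$ for $n\le-2$. The bright equation then gives $\delta d=0$. The linearization is invertible, and $d_0\neq0$ persists by continuity. ∎

### D. Decay under a truncated waveform

Truncating Eq. (4) after $N$ harmonics perturbs the exact BIC by $-2\omega\sum_{k>N}q^k\cos k\omega t$, acting on the closed channels.

As $q\to0$ with the model fixed, $\omega\to S$ and the BIC tends to the undriven bound state at $E_b$. Its closed-channel part is $u_b\,(1,-\xi/\Delta)$, where $u_b$ is the bright amplitude of the normalized state. The closed-channel part of the energy-normalized scattering state is

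$$
\frac{f(\epsilon)\,(\epsilon-E_d,\ \Delta)}{(\epsilon-E_d)[\epsilon-E_u-\sigma(\epsilon+i0)]-\Delta^2}.
$$

Using $E=E_d+\xi$, the overlap of these two vectors is

$$
M(\epsilon)=\frac{u_b\,f(\epsilon)\,(\epsilon-E)}{(\epsilon-E_d)[\epsilon-E_u-\sigma(\epsilon+i0)]-\Delta^2}. \tag{20}
$$

Its zero at $\epsilon=E$ is the Friedrich–Wintgen cancellation. The first omitted harmonic has Fourier amplitude $\omega q^{N+1}$ and reaches the energy $E_b+(N+1)\omega=E+N\omega$. The golden rule then gives Eq. (13).
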